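\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{situation}[thm]{Geometric situation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sw}{sw}
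\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Fields of definition and a linear wild Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Teyssier proved that, among sufficiently many general hyperplanes, one preserves the monodromy group of any local system with finite coefficients, bounded rank and bounded ramification. We show that a number of hyperplanes linear in the Swan conductor suffices, for every projective embedding and for finite or $\ell$-adic coefficients. This order of growth is optimal. For the affine plane in characteristic $2$, our bound is exact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

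The subject of this paper is the number of hyperplane sections needed to recover the monodromy group of a wildly ramified local system.

\medskip
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X\subset\bP$ be an integral projective variety of dimension $\geq 2$ over $k$, let $U\subset X$ be a smooth dense open subset, and put $D=X-U$. A hyperplane $H$ \emph{preserves the monodromy group} of a local system $\cL$ on $U$ if $U\cap H$ is connected and $\pi_1(U\cap H)$ surjects onto this group. Over the complex numbers, one general hyperplane preserves all monodromy groups \cite{GM,HL}. Over $k$, this is still true when $U=X$ \cite{SGA2}, and there are analogues for tame local systems \cite{Dr,EKi}. It is false for wild ones: every line of $\bA^2$ trivializes the Artin--Schreier sheaf attached to its equation. To state a substitute, one bounds the ramification. The first condition below is Deligne's \cite{EK}.

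\begin{defin}\label{def}
Let $R$ be an effective Cartier divisor supported in $D$. We say that $\cL$ has \emph{Swan conductors bounded by $R$} if
\[
\sw_z(f^*\cL)\leq \operatorname{mult}_z(f^*R)
\]
for every map $f:C\to X$ from a smooth connected curve with $f(C)\not\subset D$, and every $z\in f^{-1}(D)$.

If $X$ is normal and $R$ is an effective Weil divisor supported in $D$, we say that $\cL$ has \emph{transversal Swan conductors bounded by $R$} if the inequality holds whenever $X$ is smooth at $f(z)$, $D$ is a smooth divisor near $f(z)$, and $f$ is transversal to $D$ at $z$.
\end{defin}

Deligne asked for a single curve, of possibly large degree, preserving the monodromy groups of all local systems of bounded rank and ramification. See \cite{KS,ES} for the rank one case. Hu and Teyssier \cite{HT} instead keep the embedding fixed and allow several hyperplanes. They say that $\cL$ has \emph{log conductors bounded by $R$} if the first condition of Definition \ref{def} holds with the largest slope in place of the Swan conductor. In rank $\leq r$, the Swan conductors are then bounded by $rR$. Their main theorem \cite[Theorem 1.4]{HT} assumes that $D$ is the support of a Cartier divisor, and applies to a suitable embedding of $X$ and to a finite coefficient ring $\Lambda$. It provides an integer $N$ such that, given $N$ general hyperplanes, each local system of rank $\leq r$ with log conductors bounded by $R$ has its monodromy group preserved by one of them. The value given by their proof is of the order of
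\[
\bigl(P(\deg R)\cdot|\GL_r(\Lambda)|\bigr)^{\dim\bP},
\]
where $P$ is a polynomial of degree at least $\dim X$.

\begin{question}
How many hyperplanes are really needed? Can their number be chosen independently of the coefficients?
\end{question}

By a \emph{coefficient ring} we mean a finite local ring of residue characteristic $\ell\neq p$, or a finite extension of $\bQ_\ell$ with $\ell\neq p$. Degrees are taken in $\bP$. Our main result is the following.

\begin{thm}\label{main}
There is an integer $c$, depending only on $U\subset X\subset\bP$, with the following property. Let $R$ be an effective Cartier divisor supported in $D$ and put
\[
N=c\cdot\deg R+1 .
\]
For every coefficient ring $\Lambda$ and every $r\geq0$, there is a dense open subset $V\subset(\bP^\vee)^N$ such that, for every $(H_1,\dots,H_N)\in V(k)$ and every $\Lambda$-local system $\cL$ on $U$ of rank $\leq r$ with Swan conductors bounded by $R$, one of the $H_a$ preserves the monodromy group of $\cL$.
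\end{thm}

Thus $c\cdot r\deg R+1$ hyperplanes suffice in the theorem of Hu and Teyssier, for any embedding and any $\Lambda$. For normal varieties the constant is explicit and the hypothesis can be weakened.

\begin{thm}\label{normal}
Assume that $X$ is normal. Let $e\geq1$ be such that some section of $\cO_X(e)$ vanishes to order exactly one along each divisorial component of $D$. Then Theorem \ref{main} holds with
\[
N=3e\cdot\deg R+1 ,
\]
for every effective Weil divisor $R$ supported in $D$, and for local systems whose transversal Swan conductors are bounded by $R$.
\end{thm}

There are countably many pairs $(\Lambda,r)$, and $N$ does not depend on them. Intersecting the open sets $V$ gives the following.

\begin{cor}
Assume that $k$ is uncountable. In Theorems \ref{main} and \ref{normal}, a very general $N$-tuple works simultaneously for all ranks and all coefficient rings, and hence for $\overline{\bQ}_\ell$-local systems for all $\ell\neq p$.
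\end{cor}

These bounds are optimal in the following sense.

\begin{prop}\label{sharp}
Assume that $\Lambda$ contains a primitive $p$-th root of unity.
\begin{enumerate}
\item Let $R_0$ be an effective Cartier divisor supported in $D$ such that $\cO_X(R_0)(-1)$ has a non-zero section. Given $rm$ general hyperplanes, there is a local system of rank $r$ with log conductors bounded by $mR_0$ whose monodromy group is preserved by none of them.
\item Let $p=2$ and $U=\bA^2\subset\bP^2$. Given $3d$ general lines, there is a local system with transversal Swan conductors bounded by $dD$ whose monodromy group is preserved by none of them.
\end{enumerate}
\end{prop}

A divisor $R_0$ as in (1) exists as soon as $D$ supports a big effective Cartier divisor. For $R=mR_0$, the least possible $N$ in the theorem of Hu and Teyssier is then of exact order $r\deg R$. In (2) one can take $e=1$, so the bound $3d+1$ of Theorem \ref{normal} cannot be lowered for any $d$.

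\begin{rem}
We do not determine the best constant for odd $p$. As in \cite{HT}, the open set $V$ may depend on $\Lambda$. Over a countable field, we do not know whether one $N$-tuple works for all $\Lambda$.
\end{rem}

Let us describe the proof. The method of \cite{HT} bounds the \emph{degree} of a hypersurface of $\bP^\vee$ containing the bad hyperplanes of $\cL$. This cannot give a linear bound, since a sum of $r$ Artin--Schreier sheaves can have exponentially many bad pencils. We bound instead the \emph{number of parameters} on which the bad hyperplanes depend. Suppose that $X$ is a surface and that $\cL$ is defined over an extension $K$ of $k$. We construct a subfield $K'\subset K$ of transcendence degree $\leq c\deg R$ over $k$, such that every hyperplane generic over $K'$ preserves the monodromy group. Among $c\deg R+1$ independent generic hyperplanes, one remains generic over $K'$.

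The local system $\cL$ itself may depend on a number of parameters quadratic in $\deg R$. On a curve, however, the number of parameters is at most the Swan conductor (Corollary \ref{curve}). We apply this to two curves over $k((\eps))$ which degenerate to the boundary of $U$, and obtain $K'$ by passing to residue fields. The key point is that $K'$ controls the leading terms of the Artin--Schreier equations of $\cL$ along $D$ (Proposition \ref{key}).

\subsection*{Linear overview}
Section 2 bounds fields of definition on curves. Section 3 constructs $K'$. Section 4 treats hyperplanes generic over $K'$. Section 5 passes from generic to general hyperplanes and proves Theorems \ref{main} and \ref{normal}. Section 6 proves Proposition \ref{sharp}.

\begin{notation}
Local systems have free stalks, and their Swan conductors are those of a reduction to a finite field. Unless stated otherwise, $G$ is a fixed finite group and $\rho:G\to\GL_r(\overline{\bF}_\ell)$ is a fixed representation whose kernel has order prime to $p$. The Swan conductors of a $G$-torsor are those of the local system associated with it by $\rho$. We write $\Gal(F)$ for the absolute Galois group of a field $F$.
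\end{notation}

\section{Fields of definition on curves}

We first record that bounds on Swan conductors pass to generic fibres.

\begin{lem}\label{spread}
Let $S$ be an integral $k$-variety and let $Y$ be a $G$-torsor on $U\times S$. Assume that one of the two conditions of Definition \ref{def} holds for $Y_s$, for $s$ in a dense subset of $S(k)$. Then it holds for $Y_K$, for every algebraically closed $K\supset k(S)$. In particular, both conditions are stable under extension of the algebraically closed base field.
\end{lem}

\begin{proof}
A pointed test curve over $K$ spreads out over an integral variety $S'$ dominating $S$. After shrinking $S'$, the multiplicity of $R$ at the marked point is constant, and transversality, if it holds generically, holds on all fibres. After shrinking again, the Swan conductor is constant, since it is a constructible function by the theorem of Deligne and Laumon \cite[2.1.1]{Lau}. Some closed point of $S'$ maps to the given dense subset.
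\end{proof}

In the rest of this section, $k\subset\Omega$ is any extension of algebraically closed fields. Put $\Gamma=\Gal(\Omega((t)))$. If $\Omega'\subset\Omega$ is algebraically closed, the map $\Gamma\to\Gal(\Omega'((t)))$ is surjective and is an isomorphism on tame quotients. So its kernel is a pro-$p$-group. A homomorphism from $\Gamma$ \emph{descends to $\Omega'$} if it is trivial on this kernel. It \emph{depends on at most $d$ parameters} if it descends to some $\Omega'\supset k$ with $\trdeg_k\Omega'\leq d$. For earlier parameter counts for wild covers, see \cite{Har,Pr}.

\begin{recollection}\label{asw}
For $m=jp^i$ with $p\nmid j$ and $a\in\Omega$, let $\chi_m(a)\in H^1(\Gamma,\bQ_p/\bZ_p)$ be the Artin--Schreier--Witt class of the Teichm\"uller lift $[at^{-j}]$ of length $i+1$. By induction on the length, every class is a finite sum $\sum_m\chi_m(a_m)$. For $a\neq0$, the class $\chi_m(a)$ has Swan conductor $m$ \cite{Sch}. Writing $[a]-[a']=\sum p^s[b_s]$ with $b_0=a-a'$ shows that $\chi_m(a)-\chi_m(a')$ also has Swan conductor $m$ when $a\ne a'$. Hence the \emph{coordinates} $a_m$ are unique, and the Swan conductor of the difference of two distinct classes is the largest $m$ at which their coordinates differ.
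\end{recollection}

\begin{lem}\label{ascount}
Let $a$ be prime to $p$, let $\mu$ be a cyclic group of order dividing $a$, and let $M$ be a simple $\bF_p[\mu]$-module. A surjection $\Gamma\to M\rtimes\mu$ with slopes $\leq\sigma$ depends on at most as many parameters as there are integers $1\leq j\leq a\sigma$ prime to $p$. If $\mu$ acts non-trivially on $M$, the multiples of $a$ can be omitted from this count.
\end{lem}

\begin{proof}
The Galois group of $\Omega((t^{1/a}))$ maps onto $M$. A non-zero linear form $\lambda$ on $M$ gives an Artin--Schreier class over this field, with a unique representative $\sum c_jt^{-j/a}$, where $p\nmid j$ and $1\leq j\leq a\sigma$. If $\mu$ acts non-trivially, the sum of the conjugates of $\lambda$ is zero, so $c_j=0$ for $a\mid j$. Let $\Omega'$ be the algebraic closure of the field generated over $k$ by the $c_j$. The kernel of $\Gamma\to\Gal(\Omega'((t)))$ maps to a submodule of $M$ killed by $\lambda$, that is, to zero.
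\end{proof}

\begin{thm}\label{local}
A continuous finite dimensional $\overline{\bF}_\ell$-representation $W$ of $\Gamma$ depends on at most $\sw(W)$ parameters.
\end{thm}

\begin{proof}
We argue by induction on $\dim W$, for all $k$ at once. A pro-$p$-group acts trivially on $W$ if it acts trivially on its simple subquotients. So we may assume that $W$ is simple.

\emph{The induced case.} Suppose that $W=\Ind W'$ is induced from a proper open subgroup $\Gamma'$, which we may take maximal. The induction formula \cite[VI, \S2]{Ser} reads
\[
\sw(W)=\sw(W')+\dim W'\cdot\sw(\Ind1).
\]
Let $I$ be the primitive permutation group induced by $\Gamma$ on $\Gamma/\Gamma'$, and let $P$ be its wild inertia subgroup. If $P=1$, then $\Gamma\to I$ descends to $k$. Otherwise, choose a minimal normal subgroup $M$ of $I$ in the centre of $P$. It is abelian and transitive, hence regular and self-centralizing. So $M=P$ and $I=M\rtimes\mu$, with $\mu$ cyclic and acting faithfully and irreducibly on $M$. With $q=|M|$, the order of $\mu$ divides $q-1$. There is a single positive slope $\sigma$, and $\sw(\Ind1)=(q-1)\sigma$.

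By Lemma \ref{ascount}, in both cases the extension fixed by $\Gamma'$ descends to a field $\Omega'$ with $\trdeg_k\Omega'\leq\sw(\Ind1)$. Write the descended extension as $\Omega'((t'))$. We conclude by applying the induction hypothesis to $W'$, with $\Omega'$ and $t'$ in place of $k$ and $t$.

\emph{The projective image in the primitive case.} Now suppose that $W$ is not induced, and let $\sigma$ be its unique slope. We recall the classical structure of such representations, see \cite{Ko}. Write the projective image as $\bar P\rtimes\mu$, with $\bar P$ a $p$-group and $\mu$ cyclic of order prime to $p$. Let $M$ be the $p$-torsion of the centre of $\bar P$. Commutators of lifts define a $\mu$-invariant pairing $\bar P\times M\to\mu_p$. By Clifford theory, normal abelian $p$-subgroups of the image of $\Gamma$ act by scalars. So $M$ has no non-zero isotropic $\mu$-submodule. In particular, the kernel of $\bar P\to\operatorname{Hom}(M,\mu_p)$ meets $M$ trivially, and is therefore trivial. Hence $\bar P=M$, and $M$ is an orthogonal sum of simple symplectic $\mu$-modules $M_i$.

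Write $|M_i|=q_i^2$ and $Q=\prod q_i$. Lifts of the elements of $M$ are eigenvectors for conjugation by $M$, with distinct characters. So they are linearly independent, and $Q\leq\dim W$. A generator of $\mu$ acts on $M_i\simeq\bF_{q_i^2}$ by a field generator $\zeta$. As $M_i$ is self-dual, $\zeta^{-1}$ is the image of $\zeta$ under an involution of the field. This involution is non-trivial since $\zeta\neq\pm1$, so $\zeta^{q_i+1}=1$.

Write $\sigma=\lfloor\sigma\rfloor+\theta$, and let $n_i$ be the number of integers prime to $p$ in the interval $((q_i+1)\lfloor\sigma\rfloor,(q_i+1)\sigma]$. Strictly between two consecutive multiples of $q_i+1$, at most $q_i-1$ integers are prime to $p$. By Lemma \ref{ascount} with $a=q_i+1$, the projective representation descends to a field $\Omega'$ with
\[
\trdeg_k\Omega'\leq\sum_i\bigl((q_i-1)\lfloor\sigma\rfloor+n_i\bigr).
\]

\emph{The twist.} Since $\Omega'((t))$ has cohomological dimension $1$, the descended projective representation lifts to a linear representation $W_1$. Then $W=W_1\otimes\chi$, and we may assume that $\chi$ has $p$-power order. For $\alpha\in\operatorname{Aut}(\Omega/\Omega')$, the conjugate $W^\alpha=W\otimes\chi^\alpha\chi^{-1}$ has slope $\sigma$. Thus $\chi^\alpha\chi^{-1}$ has slope $\leq\sigma$. By Recollection \ref{asw}, the coordinates $a_m$ of $\chi$ with $m>\sigma$ are fixed by all such $\alpha$, so they lie in $\Omega'$. Hence $W$ descends after adjoining $\lfloor\sigma\rfloor$ more elements.

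\emph{The count.} We have $1+\sum(q_i-1)\leq Q$. We claim that $\sum n_i<Q\theta+1$. Indeed $n_i\leq(q_i+1)\theta$, and $\sum(q_i+1)\leq Q+1$ unless the family $(q_i)$ is $(2,2)$. In that case $n_i\leq1$, and $n_i=0$ unless $\theta\geq1/3$, so the claim holds again. The number of parameters is thus an integer smaller than $Q\sigma+1\leq\sw(W)+1$.
\end{proof}

\begin{cor}\label{curve}
Let $T$ be a smooth curve over $k$. Let $Y$ be a $G$-torsor on $T_\Omega$ whose Swan conductors at the points at infinity have sum $\leq d$. Then $Y$ comes from $T_{\Omega'}$, for an algebraically closed $\Omega'\subset\Omega$ with $\trdeg_k\Omega'\leq d$.
\end{cor}

\begin{proof}
We may assume $T$ connected. Since $\ker\rho$ has order prime to $p$, Theorem \ref{local} gives such a field $\Omega'$ to which all the local monodromy homomorphisms descend. By approximation, there is a finite Galois extension of $\Omega'(T)$ whose completions at infinity trivialize them. Let $T'$ be its smooth proper model. Then $Y$ becomes everywhere unramified on $T'_\Omega$. Since $\pi_1(T'_\Omega)=\pi_1(T')$ \cite[X 1.8]{SGA1}, it is generically trivialized by an extension defined over $\Omega'$. So its monodromy factors through the surjection $\Gal(\Omega(T))\to\Gal(\Omega'(T))$. The descended cover is \'etale over $T_{\Omega'}$, as can be checked over $\Omega$.
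\end{proof}

\section{Curves degenerating to the boundary}

\begin{situation}\label{sit}
Let $X$ be a normal projective surface over $k$, let $U\subset X$ be a smooth dense open subset, and put $D=X-U$. Let $\phi:X\to\bP$ be a finite map which is an immersion on $U$, and put $\cO_X(1)=\phi^*\cO(1)$. Choose $e\geq1$ such that $\cO_X(e)$ is very ample and has a section $s$ vanishing to order exactly one along each irreducible curve $Z\subset D$. Choose two general sections $u_1,u_2$ of $\cO_X(e)$, and put
\[
x=s/u_1,\qquad y=u_2/u_1 .
\]
The divisors of $u_1$ and $u_2$ meet $D$ transversally, at points where $X$ and $D$ are smooth. The map $(x,y)$ is \'etale at the generic point of each $Z$. Let $R$ be an effective Weil divisor supported in $D$, of degree $d$ with respect to $\cO_X(1)$. A $G$-torsor is called \emph{bounded} if its transversal Swan conductors are bounded by $R$.
\end{situation}

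In Sections 3 and 4, we work in this situation. We fix an algebraically closed extension $K$ of $k$ and a connected bounded $G$-torsor $Y$ on $U_K$.

\begin{construction}\label{fields}
Let $\Omega$ be an algebraic closure of $K((\eps))$, with its absolute value. Consider the curves
\[
T_1=\{s=\eps u_1\},\qquad T_2=\{s=\eps u_2\}
\]
over the algebraic closure of $k(\eps)$ in $\Omega$. The curve $T_i$ meets $D$ transversally, at the zeros of $u_i$. By Lemma \ref{spread}, the Swan conductors of $Y$ on $T_i$ have sum $\leq ed$. Apply Corollary \ref{curve} to the normalizations of the curves $(T_i\cap U)_{\rm red}$. We get algebraically closed fields $\Omega_0\subset\Omega^+\subset\Omega$, of transcendence degrees $\leq ed$ and $\leq 2ed$ over $k(\eps)$, such that the first restriction of $Y$ descends to $\Omega_0$ and both descend to $\Omega^+$.

Inductively, let $K_i\subset K$ be the residue field of $\Omega_i$. Viewing $K$ as a subfield of $\Omega$, let $\Omega_{i+1}$ be the algebraic closure of $\Omega^+K_i$ in $\Omega$. The $K_i$ form an increasing sequence of algebraically closed fields. Lifts of algebraically independent residues are algebraically independent, so $\trdeg_kK_i\leq\trdeg_{k(\eps)}\Omega_i$. Hence
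\begin{equation}\label{trdeg}
\trdeg_kK_i\leq(2i+1)\,ed .
\end{equation}
\end{construction}

\begin{construction}\label{disc}
Fix $b\geq1$, a curve $Z\subset D$, and a point $z\in Z(K)$ such that $y_0=y(z)$ is transcendental over $K_b$. Put $v=y-y_0$. The completed local ring of $X_K$ at $z$ is $K[[x,v]]$. Put
\[
A=K[[x,v]][1/x],\qquad B^\circ=\bigcup_L\cO_L[[v]],\qquad B=B^\circ[1/\eps],
\]
where $L$ runs over the finite extensions of $K((\eps))$ in $\Omega$. The ring $B^\circ$ is a normal strictly henselian local domain. It is the unit ball of $B$ for the Gauss norm $|\cdot|$, and its quotient by the elements of norm $<1$ is $K[[v]]$. The ring $B$ plays the role of a generic disc in Dwork's theory. Define continuous maps of $K[[v]]$-algebras
\[
\iota_1,\iota_2:A\to B,\qquad \iota_1(x)=\eps,\quad\iota_2(x)=\eps y .
\]

Let $0\leq i\leq b$. Since $y_0$ is transcendental over $K_i$, every polynomial of $\Omega_i[y]$ of Gauss norm $1$ is a unit of $B^\circ$. So $\Omega_i(y)\subset B$, and likewise $K_i(y)\subset K[[v]]$. Let
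\[
\cH_i\subset B,\qquad F_i\subset K[[v]]
\]
be the integral closures of these two fields. By Hensel's lemma, and since $y$ is not a $p$-th power, $F_i$ is a separable closure of $K_i(y)$. Its elements have coefficients algebraic over $K_i(y_0)$. Evaluation at $v=0$ is injective on $F_i$, because $F_i$ is a field. The elements of $\cH_i\cap B^\circ$ reduce to elements of $F_i$. For $i<b$ we have $F_i\subset\cH_{i+1}$.
\end{construction}

\begin{lem}\label{descent}
For $0\leq i\leq b$, the map $\pi_1(B)\to\Gal(\cH_i)$ is surjective and its target is a pro-$p$-group. The torsor $\iota_1^*Y$ comes from $\cH_0$, and the torsor $\iota_2^*Y$ comes from $\cH_1$.
\end{lem}

\begin{proof}
As $B$ is normal, $\cH_i$ is algebraically closed in the fraction field of $B$. This gives surjectivity. The Gauss valuation ring of $\Omega_i(y)$ maps to $B^\circ$ by a local homomorphism. So $\cH_i$ contains a strict henselization of $\Omega_i(y)$. The value group of the latter is divisible, so its Galois group is pro-$p$.

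The map $\iota_1$ defines a map from $\Spec B$ to $(T_1\cap U)_\Omega$, hence to $(T_1\cap U)_{\Omega_0}$. Since $\Omega_0(y)\subset B$ and $B$ is a domain, the latter map factors through the function field of a component, finite over $\Omega_0(y)$. So it factors through $\cH_0$. The same argument applies to $\iota_2$ and $T_2$.
\end{proof}

Let $G_z\subset G$ be the image of $\pi_1(A)$.

\begin{lem}\label{sylow}
The group $G_z$ has a normal Sylow $p$-subgroup $P$. The quotient $G_z/P$ is the group of a Kummer cover obtained by extracting a root of $x$.
\end{lem}

\begin{proof}
The map $\iota_1$ identifies $B$ with $A\otimes_{K((x))}\Omega$. So $\pi_1(B)$ is the kernel of the surjection $\pi_1(A)\to\Gal(K((x)))$ \cite[IX 6.1]{SGA1}. By Lemma \ref{descent}, its image in $G_z$ is a $p$-group. The lemma follows from the structure of $\Gal(K((x)))$.
\end{proof}

\begin{construction}\label{reduced}
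Let $q>1$ be a power of $p$. Each of the rings $B^\circ$, $B$, $K[[v]]$, $\cH_i$, $F_i$ is free over its subring of $q$-th powers, with basis $1,y,\dots,y^{q-1}$. For $\cH_i$, this holds because it is algebraic over $\Omega_i(y)$ and contains no $p$-th root of $y$, and so is separable over $\Omega_i(y)$. Write accordingly
\[
\beta=\kappa(\beta)^q+\pr(\beta),
\]
where $\pr(\beta)$ is the component along $y,\dots,y^{q-1}$. The maps $\kappa$ and $\pr$ are additive and preserve all these rings. The map $\pr$ is $\Omega$-linear on $B$. We have $|\kappa(\beta)|^q\leq|\beta|$ and $|\pr(\beta)|\leq|\beta|$.

For $m\in\bZ$, put $\wp_m(h)=h^q-x^mh$, and let $\cF_m$ be the kernel of $\wp_m$ on the \'etale site of $A$. These are the rank one $\bF_q$-local systems given by the powers of the Kummer character of $x^{1/(q-1)}$. We have $H^1(A,\cF_m)=A/\wp_m(A)$. Multiplication by $x$ identifies $\cF_m$ with $\cF_{m+q-1}$, and the class of $g$ with the class of $x^qg$.

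Using these identifications, represent a given non-zero class by $(m,g)$ with $g\in K[[x,v]]$. If $j\geq m+j/q$, the substitution $h=x^{j-m}h'$ and Hensel's lemma show that $x^jK[[x,v]]\subset\wp_m(A)$. In particular $m\geq1$, and we choose $m$ minimal. If $q\mid j$ and $j<m+j/q$, then $\wp_m(ax^{j/q})\equiv a^qx^j$ modulo $x^{j+1}$ for $a\in K[[v]]$. So we can arrange that
\begin{equation}\label{normalform}
g=\sum_{0\leq j<m+j/q}g_jx^j,\qquad g_j\in K[[v]],\qquad \kappa(g_j)=0\ \text{ if } q\mid j .
\end{equation}
We call $(m,g)$ a \emph{reduced representative}. By minimality of $m$, some $g_j$ with $j<q$ is non-zero. Such a $j$ satisfies $j<m+1$, so
\begin{equation}\label{minimal}
g\not\equiv0 \pmod{x^q}\qquad\text{and}\qquad g\not\equiv0\pmod{x^{m+1}} .
\end{equation}
We say that the class is \emph{split by $Y$} if $\pi_1(A)$ acts on $\cF_m$ through $G_z$ and the class is inflated from $G_z$.
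\end{construction}

\begin{prop}\label{key}
Let $(m,g)$ be a reduced representative of a non-zero class split by $Y$. Then $g_0\in F_0$. If $i<b$ and $g_0,\dots,g_{j-1}\in F_i$, then $g_j\in F_{i+1}$.
\end{prop}

\begin{proof}
We may assume that $j<m+j/q$. For $j=0$, put $(\cH,F)=(\cH_0,F_0)$ and $\iota=\iota_1$. For $j>0$, put $(\cH,F)=(\cH_{i+1},F_{i+1})$, and let $\iota$ be $\iota_1$ or $\iota_2$. Write $\iota(x)=\eps u$ with $u\in\{1,y\}$. Let $\|\cdot\|$ denote the distance to $\cH$ in $B$. The inequalities of Construction \ref{reduced} also hold for this ultrametric seminorm.

By Lemma \ref{descent}, the homomorphism $\pi_1(B)\to G_z$ factors through the quotient $\Gal(\cH)$. So the pull-back of our class comes from $\cH$. Put $\beta=\iota(\sum_{j'\geq j}g_{j'}x^{j'})$. The lower terms of $\iota(g)$ lie in $\cH$, so there is $h\in B$ with
\[
\beta\equiv h^q-(\eps u)^mh\pmod{\cH}.
\]
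Applying $\kappa$ gives
\[
\|h\|\leq\max\bigl(|\eps|^{j/q},\ (|\eps|^m\|h\|)^{1/q}\bigr).
\]
Since $j/q<m/(q-1)$, we get $\|h\|\leq|\eps|^{j/q}$. Applying $\pr$ now gives
\[
\|\pr(\beta)\|\leq|\eps|^{m+j/q}<|\eps|^j .
\]
But $\eps^{-j}\pr(\beta)$ lies in $B^\circ$ and reduces to $\pr(u^jg_j)$. Therefore $\pr(u^jg_j)\in F$.

If $q\mid j$, then $g_j=\pr(g_j)\in F$. If $q\nmid j$, we use both values of $u$ and the identity
\[
\pr(y^jg_j)=y^j\kappa(g_j)^q+\pr\bigl(y^j\pr(g_j)\bigr).
\]
It shows that $\kappa(g_j)^q\in F$, and so $g_j\in F$.
\end{proof}

\section{Generic hyperplane sections}

This section is devoted to the following theorem.

\begin{thm}\label{generic}
There is an integer $b\geq1$, independent of $G$, $\rho$, $R$, $K$ and $Y$, such that $Y|_{U\cap H}$ is connected for every $H\in\bP^\vee(K)$ generic over $K_b$. If $\phi$ is a closed immersion, one can take $b=1$.
\end{thm}

Let $H$ be generic over $K_b$, with $b$ to be chosen, and put $C=\phi^{-1}(H)$. The curve $C\cap U$ is smooth, and $C$ avoids the isolated points of $D$. Let $z\in C\cap Z$. Write $\phi=(l_\alpha)$ in affine coordinates near the generic point of $Z$, and let
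\[
l=a_0+\sum_\alpha a_\alpha l_\alpha
\]
be the equation of $C$. The pair $(z,H)$ is a generic point over $K_b$ of the incidence variety of $Z$. So, after scaling one of the $a_\alpha$ to $1$, the other $a_\alpha$ with $\alpha\neq0$ and $y_0$ are algebraically independent over $K_b$. In particular, Construction \ref{disc} applies to $z$. By Hensel's lemma, the $l_\alpha$ lie in $F_0[[x]]$. Let $E_i\subset K$ be the algebraic closure of the field generated over $K_i$ by $y_0$ and the $a_\alpha$.

\begin{lem}\label{branch}
The curve $C$ has a single branch at $z$. It is parametrized by series $x(\tau),v(\tau)\in E_0[[\tau]]$, and $\nu=\ord_\tau x$ is a power of $p$ depending only on $Z$ and $\phi$. The map $\Gal(K((\tau)))\to\Gal(F_b((x)))$ is surjective.
\end{lem}

\begin{proof}
We work over $K_b$. The universal hyperplane section is a projective bundle over $X$. Let $\cO$ be its strict henselization at the generic point of the preimage of $Z$. It is a discrete valuation ring with uniformizer $x$. It contains a separable closure $E^s$ of $K_b(\bP^\vee)$, and its residue field is purely inseparable over $E^s$, of some degree $\nu$. The strict henselization at $z$ of the geometric generic hyperplane section is $\cO\otimes_{E^s}E_b$. Its spectrum is irreducible and generically reduced. So there is a single branch, on which $x$ has order $\nu$. This branch is obtained by base change from the corresponding branch over an algebraic closure of $k(\bP^\vee)$. The latter is unique up to conjugation. This gives the assertions on the parametrization and on $\nu$.

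Let $\cO'$ be the strict henselization of $X_{K_b}$ at the generic point of $Z$. Its completion is $F_b[[x]]$. Take the valuation ring of a finite separable extension of $\operatorname{Frac}\cO'$. Its base change to $\cO$ is local, and it is normal because $\cO$ is ind-smooth over $\cO'$. So the extension remains a field over $\operatorname{Frac}\cO$. It remains a field after the purely inseparable extension to $\operatorname{Frac}(\cO)\otimes_{E^s}E_b$, after completion, and after extending the constants to $K$. This proves surjectivity.
\end{proof}

\begin{prop}\label{nontrivial}
For $b$ as in Theorem \ref{generic}, a non-zero class of $H^1(A,\cF_m)$ split by $Y$ remains non-zero over $K((\tau))$, for every $q$ and $m$.
\end{prop}

To prove this, take a reduced representative $(m,g)$, and suppose that
\begin{equation}\label{trivial}
g|_C=h^q-x^mh
\end{equation}
with $h\in K((\tau))$. Then $h\in K[[\tau]]$, by integrality. We treat first the case needed for Theorem \ref{normal}.

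\begin{proof}[Proof of Proposition \ref{nontrivial} when $\phi$ is a closed immersion]
Take $b=1$. Hyperplanes through a point realize all tangent directions at this point. So $C$ is transversal to $Z$ and is given by $v=y_1x+\cdots$, with $y_1$ transcendental over $K_1(y_0)$.

By Proposition \ref{key}, $g_0=\sum c_jv^j$ lies in $F_0$. Let $w$ be the least positive integer such that $w=m$, or $g_w\neq0$, or $c_w\neq0$. We claim that $w<q$. If $g_0=0$, this follows from \eqref{minimal}. Otherwise $g_0=\sum_{j=1}^{q-1}y^jf_j^q$, with $f_j\in F_0$ not all zero. The $f_j(0)$ are then not all zero, so $g_0$ is not constant modulo $v^q$. This proves the claim.

By Proposition \ref{key}, $g_w\in F_1$. Put $\delta=1$ if $w=m$, and $\delta=0$ otherwise. The coefficients of $1$ and $x^w$ in \eqref{trivial} give
\[
g_0(0)=h(0)^q,\qquad g_w(0)+c_wy_1^w=-\delta h(0).
\]
All terms other than $y_1$ are algebraic over $K_1(y_0)$, so $c_w=0$. The element $g_w^q+\delta g_0$ of $F_1$ then vanishes at $v=0$, so it is zero. Applying $\kappa$ gives $g_w=0$. By the definition of $w$ we get $w=m$, and hence $g_0=0$. Thus $g\equiv0$ modulo $x^{m+1}$, which contradicts \eqref{minimal}.
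\end{proof}

For a general $\phi$, the branch can be singular or tangent to $Z$, and more coefficients of $g$ are needed. Define the order on $K((\tau))$ as $\ord_\tau/\nu$. It restricts to the $x$-adic order on $F_b[[x]]$.

\begin{lem}\label{powers}
There is an integer $\gamma\geq1$, depending only on $\phi$, $Z$, $x$ and $y$, with the following property. Let $f\in F_b[[x]]$ and let $t$ be a real number. If $f|_C$ is a $q$-th power modulo terms of order $\geq t$, then $f$ is a $q$-th power in $F_b[[x]]$ modulo terms of order $\geq t-\gamma(q-1)$.
\end{lem}

\begin{proof}
Suppose first that $q=p$. The derivation $\partial=(\partial_vl)\partial_x-(\partial_xl)\partial_v$ kills $l$. So it induces a derivation $\lambda\,d/d\tau$ of $K((\tau))$. This lowers orders by at most a constant $\gamma_1$, depending only on the generic branch over $k$. Hence $(\partial f)|_C$ has order $\geq t-\gamma_1$. Now
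\[
\partial f=\sum_\alpha a_\alpha J_\alpha,\qquad J_\alpha=\partial_vl_\alpha\,\partial_xf-\partial_xl_\alpha\,\partial_vf\in F_b[[x]] .
\]
These $a_\alpha$ are linearly independent over the algebraic closure of $K_b(y_0)$. So the leading terms cannot cancel on $C$, and every $J_\alpha$ has order $\geq t-\gamma_1$. As $\phi$ is an immersion on $U$, the Jacobian matrix of the $l_\alpha$ has a non-zero $2\times2$ minor. Choose an integer $\gamma\geq1$ at least equal to $\gamma_1$ plus the order of this minor. Then $\partial_xf$ and $\partial_vf$ have order $\geq t-\gamma$. So each non-zero term $f_jx^j$ of $f$ with $j<t-\gamma$ satisfies $p\mid j$ and $f_j\in F_b^p$.

For general $q$, we get $f\equiv f_1^p$ modulo order $t-\gamma$. Then $f_1|_C$ is a $(q/p)$-th power modulo order $(t-\gamma)/p$. We conclude by induction, since $\gamma+p\gamma(q/p-1)\leq\gamma(q-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nontrivial} in general]
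Take $b\geq2\nu(\gamma+1)$ for every curve $Z\subset D$.

\emph{Step 1: we have $g_j\in F_b$ for $j<2(\gamma+1)q$.} Let $i(j)$ be the number of integers $1\leq j'\leq j$ such that $q\mid\nu j'$. In the range considered, $i(j)\leq\nu j/q<b$. We show by induction that $g_j\in F_{i(j)}$. For $j=0$, this is Proposition \ref{key}. Let $0<j<m+j/q$, and put $i=i(j-1)$. Proposition \ref{key} gives $g_j\in F_{i+1}$, which is enough if $q\mid\nu j$.

Suppose that $q\nmid\nu j$, and write $h=\sum h_t\tau^t$. For $t<\nu j/q$ we have $qt-\nu m<t$. So the coefficient of $\tau^{qt}$ in \eqref{trivial} expresses $h_t^q$ in terms of $E_i$ and of the $h_{t'}$ with $t'<t$. Thus $h_t\in E_i$ for all $t<\nu j/q$. The coefficient of $\tau^{\nu j}$ receives no contribution from $h^q$. It only involves the $h_t$ with $t\leq\nu(j-m)<\nu j/q$. Therefore $g_j(0)\in E_i$. But $g_j(0)$ is also algebraic over $K_b(y_0)$. By the genericity of the $a_\alpha$, it is algebraic over $K_i(y_0)$. Evaluation at $0$ is injective on $F_b$, so $g_j\in F_i$.

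\emph{Step 2: we have $m<(\gamma+1)q$.} Otherwise, \eqref{trivial} shows that $g|_C$ is a $q$-th power modulo order $(\gamma+1)q$. By Step 1, Lemma \ref{powers} applies to the truncation of $g$ at this order. So $g$ is a $q$-th power modulo $x^q$. Since $\kappa(g_0)=0$, this forces $g\equiv0$ modulo $x^q$, which contradicts \eqref{minimal}.

\emph{Step 3.} All indices in \eqref{normalform} satisfy $j<2m$. So $g\in F_b[x]$ by the first two steps. Its class over $F_b((x))$ is non-zero, because $F_b((x))\subset A$. By the surjectivity in Lemma \ref{branch}, it remains non-zero over $K((\tau))$. This contradicts \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $z\in C\cap D$, and let $I\subset G_z$ be the image of $\Gal(K((\tau)))$. We claim that $I=G_z$. Since $\nu$ is a power of $p$, Lemma \ref{sylow} shows that $I$ surjects onto $G_z/P$. So $G_z=P\rtimes\mu$ with $\mu\subset I$. Suppose that $I\neq G_z$. The quotient of $P$ by the product of $P\cap I$ and the Frattini subgroup of $P$ is then a non-zero $\bF_p[\mu]$-module. Let $M$ be a simple quotient of it. We get a surjection $G_z\to M\rtimes\mu$ sending $I$ to $\mu$. This is a cocycle whose class in $H^1(G_z,M)$ is non-zero on $P$ and zero on $I$. The module $M$ is a line over some $\bF_q$ on which $\mu$ acts by a character, so it is one of the $\cF_m$. This contradicts Proposition \ref{nontrivial}.

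We conclude by a connectedness argument, as in the tame case \cite[Appendix C]{Dr}. Let $\overline Y$ be the normalization of $X_K$ in $Y$, and let $C'$ be the preimage of $C$. It is an ample divisor on a normal projective surface, so it is connected. It is smooth above $U$. Let $z'\in C'$ lie above $z\in D$. The completed local ring of $\overline Y$ at $z'$ is a domain, and defines a connected $G_z$-torsor over $A$. So the branches of $C'$ at $z'$ correspond to the cosets of $I$ in $G_z$, and there is only one. Thus $C'$ is connected and unibranch, hence irreducible.
\end{proof}

\section{The linear wild Lefschetz theorem}

To pass from generic hyperplanes to an open set, we need to know that bounded $G$-torsors fit in a family of finite type. The use of Frobenius and regularity below follows an idea of Keeler \cite{Ke}.

\begin{lem}\label{bounded}
In Situation \ref{sit}, there is a line bundle $\mathcal M$ on $X$ with the following property. Every connected bounded $G$-torsor on $U$ is the normalization of the restriction to $U$ of an integral cover
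\[
\xi^{|G|}+c_1\xi^{|G|-1}+\dots+c_{|G|}=0,\qquad c_i\in H^0(X,\mathcal M^{\otimes i}).
\]
\end{lem}

\begin{proof}
Let $Y$ be such a torsor and let $\overline Y$ be the normalization of $X$ in $Y$. We first bound the different of $\overline Y/X$. Let $m_Z$ be the multiplicity of $Z$ in $R$. By a theorem of Saito \cite[3.9]{Sai} (see also \cite[\S3]{HY}), the sum of the $r$ Abbes--Saito slopes of $\rho$ along $Z$ equals $r$ plus the Swan conductor on a general transversal curve. These slopes are all $\geq1$, so they are $\leq m_Z+1$. As $\ker\rho$ has order prime to $p$, the extension of strictly henselian fields defined by $Y$ at $Z$ has conductor $\leq m_Z+1$. Write it as a tower of extensions of prime degree. Each step has conductor $\leq|G|(m_Z+1)$ by \cite[Proposition 3.7]{AS}. Each step is monogenic, so the valuation of its different is at most its conductor \cite[\S6]{AS}. This gives the required bound.

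Fix a finite generically \'etale map $\psi:X\to\bP^2$, and let $\cE$ be the direct image of $\cO_{\overline Y}$ on $\bP^2$. It is a vector bundle. The degree of its discriminant is at most an integer $\delta$ independent of $Y$. Let $\operatorname{Fr}$ be the absolute Frobenius. The Grothendieck dual of the injection $\cE\to\operatorname{Fr}^i_*\cE$, twisted by $\cO(3)$, is a generically surjective map
\[
\operatorname{Fr}^i_*(\cE^\vee(-3))\otimes\cO(3)\longrightarrow\cE^\vee .
\]
For large $i$, the source is $0$-regular by Serre vanishing, hence globally generated. The adjugate of the trace form gives a generic isomorphism $\cE^\vee\to\cE(\delta)$. So the global sections of $\cE(\delta)$ span its generic fibre. A general section is therefore a primitive element of $k(Y)$. Its characteristic polynomial over $X$ has the required form, with $\mathcal M=\psi^*\cO(\delta)$.
\end{proof}

\begin{prop}\label{surface}
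In Situation \ref{sit}, let $b$ be as in Theorem \ref{generic} and put $N=(2b+1)ed+1$. There is a dense open subset $V\subset(\bP^\vee)^N$ such that, for $(H_1,\dots,H_N)\in V(k)$, every connected bounded $G$-torsor on $U$ remains connected on one of the $U\cap H_a$.
\end{prop}

\begin{proof}
Suppose not. Consider the tuples $(Y,H_1,\dots,H_N)$ such that $Y$ is connected and bounded, but is disconnected on every $U\cap H_a$. By Lemma \ref{bounded}, they give points of the product of an affine space with $(\bP^\vee)^N$. The images of these points in $(\bP^\vee)^N$ are dense. Let $S$ be an irreducible component of their closure which dominates $(\bP^\vee)^N$.

We may replace $S$ by any integral variety dominant and generically finite over it, and our points by their preimages, which are dense. We use the standard constructibility theorems for fibres \cite[\S9]{EGA}. After such a replacement, the normalization of the geometric generic cover spreads out to a finite map $\mathcal Y\to U\times S$ whose fibres are the normalized covers. These fibres are connected, \'etale and Galois over $U$ at a dense set of points. So, after another replacement, $\mathcal Y$ is a torsor under a constant group, with geometrically connected fibres. At each of our points, this group is identified with $G$. One of the finitely many identifications occurs on a dense set, and we fix it.

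Let $K$ be an algebraic closure of $k(S)$. The $G$-torsor $\mathcal Y_K$ is connected, and it is bounded by Lemma \ref{spread}. By constructibility, it is disconnected on each of the tautological hyperplanes $H_1,\dots,H_N\in\bP^\vee(K)$. By Theorem \ref{generic}, none of them is generic over the field $K_b$ attached to $\mathcal Y_K$. Since $S$ dominates $(\bP^\vee)^N$, the bound \eqref{trdeg} gives
\[
N\dim\bP\leq\trdeg_kK_b(H_1,\dots,H_N)\leq(2b+1)ed+N(\dim\bP-1).
\]
This contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{normal}]
\emph{Reduction to finite groups.} Let $\mathcal G$ be the monodromy group of $\cL$. If $\Lambda$ is finite, put $G=\mathcal G$ and let $\rho$ be the residual representation. Its kernel is an $\ell$-group.

If $\Lambda$ is a finite extension of $\bQ_\ell$, we use the usual Frattini argument, as in \cite{Dr,EK}. Choose a stable lattice, and let $\mathcal G_1\subset\mathcal G$ be the kernel of the residual representation. It is a pro-$\ell$-group. Let $G$ be the quotient of $\mathcal G$ by the Frattini subgroup of $\mathcal G_1$, with its residual representation $\rho$. A closed subgroup of $\mathcal G$ which surjects onto $G$ contains $\mathcal G_1$, so it equals $\mathcal G$. The group $\GL_r(\cO_\Lambda)$ has finite rank: its closed subgroups are topologically generated by a bounded number of elements \cite[Chapter 5]{DDMS}. So $|G|$ is bounded in terms of $r$ and $\Lambda$.

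In both cases, finitely many pairs $(G,\rho)$ occur for given $r$ and $\Lambda$. Thus we may fix $(G,\rho)$. It suffices to find an open set $V$ which works for the connected $G$-torsors satisfying the relevant condition of Definition \ref{def}.

\emph{Reduction to surfaces.} Let $\Pi\subset\bP_{k'}$ be the geometric generic linear subspace of codimension $\dim X-2$. By Bertini's theorem \cite[Th\'eor\`emes 6.3 and 6.10]{Jou}, $U'=U_{k'}\cap\Pi$ is a smooth connected surface. Moreover, every connected finite \'etale cover of $U$ remains connected on $U'$, as was observed for curves in \cite{ES}. Let $X'$ be the normalization of the closure of $U'$, with its map $\phi$ to $\bP_{k'}$. We are in Situation \ref{sit} over $k'$.

For Theorem \ref{main}, the pull-back of $R$ to $X'$ has degree $\deg R$. By Lemma \ref{spread}, it bounds the Swan conductors of the restricted torsors. We put $c=(2b+1)e$, where $b$ and $e$ are attached to $X'$.

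For Theorem \ref{normal}, Bertini's theorems show that $X_{k'}\cap\Pi$ is normal, so $\phi$ is a closed immersion and $b=1$. They also show that $D_{k'}\cap\Pi$ is reduced, and that the given section of $\cO(e)$ vanishes to order exactly one along its curves. A point where $X'$ and $D_{k'}\cap\Pi$ are smooth is a point where $X_{k'}$ and $D_{k'}$ are smooth. So transversal curves in $X'$ are transversal in $X_{k'}$. By Lemma \ref{spread}, the restricted torsors are bounded by $R\cap\Pi$, which has degree $\deg R$.

In both cases, Proposition \ref{surface} gives a dense open subset $V'\subset(\bP_{k'}^\vee)^N$ for the stated value of $N$. Expand a non-zero equation vanishing on its complement in a $k$-basis of $k'$. This shows that $V'$ contains the $k$-points of a dense open subset $V\subset(\bP^\vee)^N$. Shrink $V$ so that all the $U\cap H_a$ are connected. A torsor which is connected on $U'\cap H_a$ is then connected on $U\cap H_a$, so $V$ has the required property.
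\end{proof}

\section{Lower bounds}

For $f\in\cO(U)$, let $\cL(f)$ be the rank one Artin--Schreier sheaf attached to $f$ and to a non-trivial character $\bF_p\to\Lambda^\times$. Suppose that $\cL(f)$ is non-trivial on $U$ and trivial on $U\cap H$. Then $H$ does not preserve the monodromy group of any local system having $\cL(f)$ as a direct summand. By taking direct sums, it is therefore enough to prove Proposition \ref{sharp} for $r=1$ in (1) and for $d=1$ in (2).

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $s_0$ be the canonical section of $\cO_X(R_0)$, and let $s_1$ be a non-zero section of $\cO_X(R_0)(-1)$. Let $l_1,\dots,l_m$ be equations of the hyperplanes, and put
\[
f=s_1^m\,l_1\cdots l_m/s_0^m .
\]
This is a non-constant regular function on $U$ which vanishes on the $m$ hyperplanes. Its poles are bounded by $mR_0$, so $\cL(\lambda f)$ has log conductors bounded by $mR_0$ for every $\lambda\in k$. The algebraic closure of $k(f)$ in $k(U)$ is finite over $k(f)$. So $\cL(\lambda f)$ is non-trivial for all but finitely many $\lambda$.

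(2) Three general lines of $\bA^2$ have affine equations $l_1,l_2,l_3$, which can be scaled so that $l_1+l_2+l_3=1$. Put $f=l_1l_2$. It vanishes on the first two lines, and equals $l_1^2+l_1$ on the third. So $\cL(f)$ is trivial on all three. It is non-trivial on $\bA^2$, because the quadratic part of $f$ is not a square. On a curve transversal to the line at infinity, $f$ has a pole of order at most $2$. Since $p=2$, its Swan conductor there is at most $1$.
\end{proof}

\end{document}
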